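# ALL RECURSION OPERATORS OF DISPERSIONLESS LAX AND WHITHAM EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all rational recursion operators for a class of $N$-component systems of hydrodynamic type. The class contains the dispersionless Lax hierarchies of Gürses and Zheltukhin for every $N$ and every bracket $p^k\{\,,\}$. It also contains their analogues with rational Lax functions and the Whitham equations of any genus, provided the characteristic velocities are distinct. The recursion operators form the skew field of fractions of the first Weyl algebra, and each of them is weakly nonlocal and hereditary. We also find all the purely differential ones. For the Gürses–Zheltukhin hierarchies these are generated by two first-order operators and one further operator of order $N-1$.

## I. Introduction

A dispersionless Lax hierarchy is a family of equations

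$$L_{t_s}=\{(L^{s/m})_{\ge 1-k},L\}_k,\qquad \{f,g\}_k=p^k(f_pg_x-f_xg_p),\tag{1}$$

where $L=p^m+\cdots$ and $k$ is an integer. Gürses and Zheltukhin [1], adapting the method of [2], studied the Lax function

$$L=p^m+\sum_{i=-1}^{m-1}S_i\,p^i,\qquad m=N-1.\tag{2}$$

For each $N$ and $k$ they gave recurrences for one recursion operator $\mathcal R$, which takes the flow $t_s$ to the flow $t_{s+m}$. Zheltukhin later treated rational [3] and logarithmic [4] Lax functions.

Operators of a different, purely differential kind go back to Teshukov [5] and Sheftel [6], who found existence conditions in orders one and two. Pavlov [7] relates them to symplectic structures and records Ferapontov's observation that the first-order ones come from symmetries of the rotation coefficients. Families of higher-order operators for a drift flux model appear in [8]. Recursions built from the unit and Euler vector fields are standard for Frobenius manifolds [9] and bi-flat $F$-manifolds [10].

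These works construct particular operators or examine an ansatz of fixed order. As far as we know, none of them decides which other recursion operators (1) has. We answer this question with no bound on the order or on the number of nonlocal terms. The coefficients may depend on $x$, $t$ and any finite number of derivatives of the fields. For every nontrivial flow of (1), (2) we prove the following.

1. The rational recursion operators are exactly the noncommutative rational functions of $\mathcal R$ and one Teshukov operator $T$, where $[T,\mathcal R]=1$.
2. All of them are weakly nonlocal and hereditary.
3. The differential ones form an algebra with three generators and four relations, which we give explicitly.

The classification uses only translation invariance, scale invariance and an irreducibility condition, so it applies well beyond (2). The first-order operators are known. Our contribution is the proof that the lists are complete, and the structure that follows from this.

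Two ideas in the proof are borrowed. One is that a rational operator changes a point of the Sato Grassmannian only by a finite-dimensional space; Casper, Horozov, Iliev and Yakimov [11] use this for commuting operators. The other is the Borel transform from an irregular system to a Fuchsian one [12].

Sec. II introduces the class of systems. In Sec. III we classify their recursion operators, and in Sec. IV the differential ones. Sec. V applies the results to Lax hierarchies, Whitham equations and polytropic gas dynamics.

## II. Conformal Systems

Consider a diagonal system

$$u^i_t=v^i(u)\,u^i_x,\qquad i=1,\dots,N,\quad N\ge2.\tag{3}$$

The $v^i$ are holomorphic and pairwise distinct on a product $\mathcal U=\mathcal U_1\times\dots\times\mathcal U_N$ of disjoint discs, which may be arbitrarily small. No summation is implied. "Generic" means outside a countable union of proper analytic subsets. Put

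$$\partial_i=\frac{\partial}{\partial u^i},\qquad \delta=\sum_i\partial_i,\qquad \theta=\sum_iu^i\partial_i,\qquad \Gamma_{ij}=\frac{\partial_jv^i}{v^j-v^i}\quad(i\ne j).$$

We call (3) *conformal* if

$$\partial_l\Gamma_{ij}=\partial_j\Gamma_{il}\quad(i,j,l\text{ distinct}),\qquad \delta\Gamma_{ij}=0,\qquad\theta\Gamma_{ij}=-\Gamma_{ij}.$$

We assume this in Secs. II–IV. The first condition is the semi-Hamiltonian property. By Tsarev [13], the flow $u^i_\tau=w^i(u)u^i_x$ commutes with (3) exactly when

$$\partial_jw^i=\Gamma_{ij}(w^j-w^i),\qquad i\neq j.\tag{4}$$

Moreover, (4) has a local solution with each $w^i$ prescribed arbitrarily on the $i$-th coordinate line through a given point. Hence:

**(J)** *The values of $w,\delta w,\dots,\delta^nw$ at a point can be prescribed arbitrarily.*

The other two conditions imply that $\delta$ and $\theta$ map solutions of (4) to solutions.

Let $U=\operatorname{diag}(u^i)$ and let $\Pi_j$ be the $j$-th diagonal matrix unit. Define matrices $G_j$ by $(G_jw)^i=\Gamma_{ij}(w^j-w^i)$ for $i\ne j$ and by $\sum_jG_j=0$. Put $V=\sum_ju^jG_j$. Then (4) is equivalent to the first of the following equations, and implies the second:

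$$\partial_jw=\Pi_j\,\delta w+G_jw,\qquad \theta w=U\delta w+Vw.\tag{5}$$

**Lemma 1.** *For each $a$, system (4) has a formal solution*

$$\Psi_a=e^{zu^a}\sum_{n\ge0}\xi_{a,n}(u)z^{-n},\qquad \xi_{a,0}\ne0,\quad \delta\xi_{a,n}=0,\quad\theta\xi_{a,n}=(d_a-n)\xi_{a,n},$$

*with $d_a$ constant. It is unique up to a constant factor. Only the $a$-th component of $\xi_{a,0}$ is nonzero, and*

$$\delta\Psi_a=z\Psi_a,\qquad (z\partial_z+d_a)\Psi_a=\theta\Psi_a=(zU+V)\Psi_a.\tag{6}$$

**Proof.** For a solution of (4), the conditions on $\delta\xi_{a,n}$ and $\theta\xi_{a,n}$ are equivalent to (6). The equation in $z$ reads

$$(U-u^a)\xi_{a,n+1}=(d_a-n-V)\xi_{a,n}.$$

It forces $d_a=V_{aa}$ and $\xi^j_{a,0}=0$ for $j\neq a$. It then determines the whole series from $h=\xi_{a,0}^a$.

The leading terms of (4) require $\partial_j\log h=-\Gamma_{aj}$ for $j\ne a$. These equations are compatible with $\delta h=0$, and together they fix $h$ up to a constant factor. The function $V_{aa}=\theta\log h$ is constant, because every $\partial_j\log h$ is homogeneous of degree $-1$.

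It remains to check that this series solves $(\partial_j-z\Pi_j-G_j)\Psi_a=0$. Apply (5) to the solution $\theta w$ and use (J). This gives

$$[G_j,U]+[\Pi_j,V]=0,\qquad \partial_jV=[G_j,V].$$

So $\partial_j-z\Pi_j-G_j$ commutes with $z\partial_z+d_a-zU-V$, and therefore multiplies $\Psi_a$ by a function $c_j(u)$. The coefficient of $z^0$ in the $a$-th component gives $c_j=0$ for $j\ne a$. Finally $\sum_jc_j=\delta\log h=0$. $\Box$

We call (3) *irreducible* if, for each $a$ and generic $u$, the $N$ components of $\Psi_a$ are linearly independent over $\mathbb C(z)$. This holds whenever the equation in $z$ in (6) is irreducible over $\mathbb C(z)$, since the linear relations among the components form a proper differential submodule.

Let $\mathcal F$ be the field of meromorphic functions of $x,t,u$ and finitely many $x$-derivatives of $u$, each variable ranging over a fixed disc. Let $D=D_x$ and $D_t$ be the total derivatives. A matrix pseudo-differential operator $\mathcal P$ over $\mathcal F$ is *rational* if its entries are ratios of differential operators. Equivalently, $A\mathcal P$ is differential for some monic scalar differential operator $A$. Every finite expression in $D$, $D^{-1}$ and functions is rational.

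We write the characteristic of a symmetry as $U_xw$. The linearization of (3) becomes

$$D_tw=\mathcal Kw,\qquad(\mathcal Kw)^i=v^iDw^i+\sum_{j\ne i}(\partial_jv^i)\,u^j_x\,(w^j-w^i).\tag{7}$$

Solutions of (4) solve (7). A *recursion operator* is a rational operator $\mathcal P$ with $D_t(\mathcal P)=[\mathcal K,\mathcal P]$. On characteristics it acts as $U_x\mathcal PU_x^{-1}$.

The Teshukov operators attached to $\delta$ and $\theta$ are

$$T=U_x^{-1}\Big(D-\sum_ju^j_xG_j\Big),\qquad E=UT+V.\tag{8}$$

By (5), they act on solutions of (4) as $\delta$ and $\theta$. Every differential operator, square or a single row, can be written as $B=\sum B_lT^l$. By (J), $B=0$ if $B$ annihilates all solutions of (4). Since $B\Psi_a=\sum B_lz^l\Psi_a$, we also have:

**(I)** *For an irreducible system, a differential operator that annihilates one $\Psi_a$ is zero.*

**Lemma 2.** *$T$ and $E$ are recursion operators, and $[T,E]=T$. They generate a skew field $\mathbb D$ of recursion operators, isomorphic to the skew field of fractions of the first Weyl algebra.*

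**Proof.** The differential operators $[D_t-\mathcal K,T]$, $[D_t-\mathcal K,E]$ and $[T,E]-T$ annihilate all solutions of (4), so they vanish.

A polynomial $\sum c_{ij}E^iT^j$ of degree $n$ has the invertible leading coefficient $U_x^{-n}\sum_{i+j=n}c_{ij}U^i$. It therefore has a rational inverse, which is again a recursion operator. Thus the skew field of fractions of the algebra $[T,E]=T$ embeds in the recursion operators. It is generated by $T$ and $ET^{-1}$, and $[T,ET^{-1}]=1$. $\Box$

## III. Recursion Operators

In this section and the next, (3) is conformal and irreducible. We first attach to each recursion operator a scalar operator in a spectral variable $\lambda$. We then show that the scalar operator is rational in $\partial_\lambda$, and finally that it is rational in $\lambda$.

**Lemma 3.** *If $I\in\mathcal F$ and $D_tI=v^1DI$, then $I$ is a function of $u^1$ alone.*

**Proof.** Put $\nabla=D_t-v^1D$. Let $\ell_Iw$ denote the Fréchet derivative of $I$ in the direction $U_xw$. Linearizing $\nabla I=0$ gives

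$$\nabla(\ell_Iw)=(\ell_{v^1}w)\,DI$$

on solutions of (7). The same holds with $u^1$ in place of $I$. Also $\tilde I=DI/u^1_x$ satisfies $\nabla\tilde I=0$. Hence the row operator $J=\ell_I-\tilde I\,\ell_{u^1}$ satisfies $\nabla(J\Psi_2)=0$.

On $\mathcal F((z^{-1}))e^{zu^2}$ the operator $\nabla$ multiplies the leading term by $z(v^2-v^1)u^2_x$, so it is injective. Thus $J\Psi_2=0$, and $J=0$ by (I). This means that $I=I(x,t,u^1)$ and $\partial_1I=\tilde I$. Hence $\partial I/\partial x=0$, and then $\partial I/\partial t=0$. $\Box$

From now on $\Psi=\Psi_1$, with components $\Psi^j$, and $\xi_n=\xi_{1,n}$. Let $\mathcal M$ be the field of meromorphic functions of $\lambda\in\mathcal U_1$. We let $\mathcal M((\partial_\lambda^{-1}))$ act on $\mathcal F((z^{-1}))e^{zu^1}$ by $\partial_\lambda=-z$ and $\lambda=\partial_z$. More precisely,

$$f(\lambda)\cdot\eta\,e^{zu^1}=\sum_{s\ge0}\frac{f^{(s)}(u^1)}{s!}\,(\partial_z^s\eta)\,e^{zu^1}.$$

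By the Leibniz rule, this action commutes with multiplication by $\mathcal F$ and with $\partial_i$, $D$ and $D_t$. The operator $D$ is invertible on this space, so pseudo-differential operators in $D$ act on it too. The two actions commute.

**Lemma 4.** *For each recursion operator $\mathcal P$ there is a unique $\hat P\in\mathcal M((\partial_\lambda^{-1}))$ with $\mathcal P\Psi=\hat P\Psi$. The map $\mathcal P\mapsto\hat P$ is an injective anti-homomorphism. It takes $\mathbb D$ onto the skew field $\mathbb C(\lambda)(\partial_\lambda)$.*

**Proof.** The series $\mathcal P\Psi$ solves (7). Let $z^s\phi\,e^{zu^1}$ be the leading term of any solution of (7) in this space. The coefficient of $z^{s+1}$ in (7) gives $\phi^j=0$ for $j\ne1$. The coefficient of $z^s$ then gives

$$\nabla\phi^1=-\phi^1\sum_{j\ne1}(\partial_jv^1)u^j_x .$$

The function $\xi_0^1$ satisfies the same equation, so Lemma 3 gives $\phi=f(u^1)\xi_0$. Subtract the solution $z^sf(\lambda)\Psi$ and repeat. This constructs $\hat P$.

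Uniqueness follows by comparing leading terms, and it implies that the map reverses products. If $\hat P=0$, choose $A$ with $A\mathcal P$ differential and apply (I) to get $\mathcal P=0$. Finally, (6) gives $\hat T=z$ and $\hat E=z\lambda+d_1$. $\Box$

For fixed $u$ put $W_u=\sum_j\mathbb C[z]\,\Psi^j(u,z)$. Write $\Phi=\hat P\Psi$. The coefficients of $\Phi$ depend on $u$ only.

**Lemma 5.** *For generic $u$, the subspace $\{y\in W_u:\hat Py\in W_u\}$ has finite codimension in $W_u$. There is also a relation*

$$\sum_{l=0}^{\rho}c_l(u)\,\partial_1^l\Phi^1=\sum_jq_j(u,z)\Psi^j,\tag{9}$$

*with coefficients meromorphic in $u$, the $q_j$ polynomial in $z$, and the $c_l$ not all zero. If $\mathcal P$ is differential, then $\hat PW_u\subset W_u$ and one can take $\rho=0$.*

**Proof.** Clearing the denominator of $\mathcal P$ gives

$$\Big(T^n+\sum_{l<n}A_lT^l\Big)\mathcal P=\sum_lB_lT^l,$$

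with $n=0$ if $\mathcal P$ is differential. Since $\Phi$ solves (4), applying this to $\Psi$ gives

$$\delta^n\Phi+\sum_{l<n}A_l\,\delta^l\Phi=\sum_lB_lz^l\Psi.$$

Fix generic values of $x,t,u_x,\dots$ in this identity. The entries of $A_l$ and $B_l$ then lie in the field $K$ of meromorphic functions on $\mathcal U$.

By (5) and (6), the space $W=\sum_jK[z]\Psi^j$ is stable under every $\partial_i$. The identity shows that

$$W'=W+\sum_{l<n,\;j}K\,\delta^l\Phi^j$$

is stable under $\delta$. So $W'$ contains $\delta^l\Phi^j=\hat P(z^l\Psi^j)$ for all $l$. Thus $\hat PW\subset W'$, and $\dim_KW'/W\le nN$.

Evaluating these countably many relations at a generic $u$ gives the claims about $W_u$. The $nN+1$ elements $\partial_1^l\Phi^1=\hat P\partial_1^l\Psi^1$, $0\le l\le nN$, are dependent modulo $W$. This is (9). $\Box$

**Lemma 6.** *We have $\hat P=\alpha^{-1}\beta$ with $\alpha,\beta\in\mathcal M[\partial_\lambda]$. If $\mathcal P$ is differential, $\alpha$ can be taken to be a power of $\partial_\lambda$.*

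**Proof.** We use homogeneity to send $u^2,\dots,u^N$ to infinity in (9). Fix a generic $u$ and put

$$u^j(\tau)=u^1+\tau^{-1}(u^j-u^1).$$

This leaves $u^1$, and hence the action of $\hat P$, unchanged. By Lemma 1,

$$(\partial_1^s\xi_n)(u(\tau))=\tau^{n+s-d_1}(\partial_1^s\xi_n)(u).$$

Therefore

$$\tau^{d_1}(\partial_1^l\Phi^1)(u(\tau))=\sum_{n,s}\binom ls\tau^{n+s}\,(\partial_1^s\xi^1_n)(u)\;\hat P\big(z^{l-s-n}e^{zu^1}\big).\tag{10}$$

Let $\sigma$ bound the degrees of the $q_j$. Consider the span of the series $z^se^{-zu^1}\Psi^j(u,z)$ with $0\le s\le\sigma$. Choose a basis $y_1(z),\dots,y_r(z)$ of it with distinct leading terms $z^{n_i}$. At the point $u(\tau)$, the right side of (9) lies in the span of

$$\tau^{n_i}\,y_i(z/\tau)\,e^{zu^1},\qquad i=1,\dots,r.\tag{11}$$

So for $\tau$ near $1$ the series (10), with $0\le l\le\rho$, and (11) are linearly dependent. Each of their coefficients in $z$ is a polynomial in $\tau$. All maximal minors of the coefficient matrix thus vanish identically, and the dependence persists at $\tau=0$.

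At $\tau=0$, (10) equals $\xi_0^1\,\hat P(z^le^{zu^1})$ and (11) equals $z^{n_i}e^{zu^1}$. Hence a nontrivial combination of the series $e^{-zu^1}\hat P(z^le^{zu^1})$, $l\le\rho$, contains no power of $z$ below some $z^{-s_0}$, where $s_0\ge0$.

Write $\hat P=\sum(-\partial_\lambda)^sf_s$, with adjoint $\hat P^*=\sum f_s\partial_\lambda^s$. Then

$$\hat P(z^le^{zu^1})=\partial_1^l\sum_sf_s(u^1)z^se^{zu^1}.$$

So these series are the symbols of $\partial_\lambda^l\hat P^*$ at $\lambda=u^1$. One value of $s_0$ serves for uncountably many $u^1$. The corresponding minors are meromorphic in $\lambda$, so they vanish identically. Thus there is a nonzero $C\in\mathcal M[\partial_\lambda]$ of order at most $\rho$ for which $C\hat P^*\partial_\lambda^{s_0}$ is differential. Taking adjoints proves both claims. $\Box$

For fixed $u$, define the Borel transform $\mathcal B$ termwise by

$$z^{-n-1}e^{zu^1}\mapsto\frac{(u^1-\lambda)^n}{n!},\qquad z^ne^{zu^1}\mapsto0\qquad(n\ge0).$$

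It turns $z$ into $-\partial_\lambda$ and $\partial_z$ into multiplication by $\lambda$. It therefore commutes with all operators in $\mathcal M[\partial_\lambda]$ that are regular at $u^1$. By (6), $b=\mathcal B\Psi$ satisfies

$$(U-\lambda)\,\partial_\lambda b=(V+1-d_1)\,b.\tag{12}$$

This system has simple poles at $u^1,\dots,u^N,\infty$. A formal power series solution at a simple pole converges, so $b$ is holomorphic on $\mathcal U_1$.

The space $Y_u=\mathcal BW_u$ is spanned by the $b^j$ and their derivatives. It is stable under $\partial_\lambda$ and $\lambda\partial_\lambda$, and *it is infinite-dimensional for generic $u$*. Otherwise $\partial_\lambda=[\partial_\lambda,\lambda\partial_\lambda]$ would be nilpotent on it, so $b$ would be a polynomial. The series $\Psi$ would then terminate, which contradicts irreducibility since $N\ge2$.

**Lemma 7.** *$\hat P$ belongs to $\mathbb C(\lambda)(\partial_\lambda)$.*

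**Proof.** Take $\alpha$ monic and of least order such that $\beta=\alpha\hat P$ is differential. Fix a generic $u$ and let

$$F_u=\mathbb C(\lambda,b^1,\dots,b^N)\subset\mathcal M.$$

By (12), this is a differential field containing $Y_u$. Choose an $F_u$-linear projection $\pi:\mathcal M\to F_u$. Let $\alpha^\pi,\beta^\pi$ be obtained by applying $\pi$ to the coefficients, written on the left.

Suppose that $y$ and $\hat Py$ lie in $W_u$. Then $\varphi=\mathcal By$ and $\psi=\mathcal B\hat Py$ lie in $F_u$ and satisfy $\alpha\psi=\beta\varphi$. Applying $\pi$ gives $\alpha^\pi\psi=\beta^\pi\varphi$.

Choose nonzero differential operators with $\gamma_1\alpha=\gamma_2\alpha^\pi$. Then $\gamma_1\beta-\gamma_2\beta^\pi$ annihilates every such $\varphi$. By Lemma 5 these $\varphi$ form an infinite-dimensional space, so $\gamma_1\beta=\gamma_2\beta^\pi$. It follows that $\alpha^\pi\hat P=\beta^\pi$. Since $\alpha-\alpha^\pi$ has lower order than $\alpha$, minimality gives $\alpha^\pi=\alpha$ and $\beta^\pi=\beta$.

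Thus each coefficient $f$ of $\alpha$ or $\beta$ lies in $F_u$ for every generic $u$. In particular, $f$ continues meromorphically along all paths that avoid $u^1,\dots,u^N$.

Take two generic points $u,\tilde u$ whose sets of coordinates $S,\tilde S$ are disjoint. The group $\pi_1(\mathbb C\setminus S)$ is generated by loops around single points of $S$. These loops can be chosen contractible in $\mathbb C\setminus\tilde S$. Since $f\in F_{\tilde u}$, they leave $f$ unchanged.

So $f$ is an element of the Picard–Vessiot field of (12) that is fixed by the monodromy group. For a Fuchsian system this group is Zariski dense in the differential Galois group (Schlesinger's theorem, [14, Theorem 5.8]). Hence $f\in\mathbb C(\lambda)$. $\Box$

Lemmas 2, 4 and 7 give our main result.

**Theorem 1.** *The recursion operators of an irreducible conformal system are exactly the elements of $\mathbb D$.*

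In particular, every nonzero recursion operator is invertible, and none depends explicitly on $x$ or $t$.

**Proposition 1.** *Every $\mathcal P\in\mathbb D$ is hereditary. Near a generic point it has the weakly nonlocal form*

$$\mathcal P=\mathcal P_++Y(u)\,D^{-1}\,C(u)U_x,$$

*where $\mathcal P_+$ is differential, $Y$ and $C$ are rectangular matrices, and the columns of $Y$ solve (4).*

**Proof.** Write $\mathcal P=BA^{-1}$ with $A,B$ polynomial in $T,E$. By (5), $A=\sum_{l\le n}A_l(u)T^l$ with $A_n$ diagonal. Let $A_n(u_0)$ be invertible.

By (5) and (J), formal Taylor series solutions of (4) at $u_0$ correspond bijectively to sequences $(\delta^lw(u_0))_{l\ge0}$. The series $Aw$ is again a solution, so it vanishes exactly when $\delta^lAw(u_0)=0$ for all $l$. These conditions determine the sequence from its first $n$ terms. The resulting series converge, because $(w,\dots,\delta^{n-1}w)$ satisfies a holomorphic linear Pfaffian system.

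We obtain an $N\times nN$ matrix $X(u)$ of solutions with $AX=0$, for which the block matrix $(\delta^lX)_{l<n}$ is invertible. Define $C(u)$ by

$$(\delta^lX)C=0\quad(l<n-1),\qquad(\delta^{n-1}X)C=A_n^{-1}.$$

For $n\ge1$, variation of constants gives $A^{-1}=XD^{-1}CU_x$. This yields the stated form with $Y=BX$. If $n=0$, then $\mathcal P$ is differential.

Now let all operators act on characteristics, and put $\mathcal L_F\mathcal P=\mathcal P'[F]-[F',\mathcal P]$, where a prime denotes the Fréchet derivative. The hereditary property (cf. [15]) is the identity

$$\mathcal L_{BF}\mathcal P-\mathcal P\,\mathcal L_{AF}\mathcal P=0\qquad\text{for all }F.$$

The terms containing $F'$ cancel because $\mathcal PA=B$. Each coefficient of the left side is therefore a linear expression in $F,DF,D^2F,\dots$.

Let $F=U_xw$ with $w$ a solution of (4). Then $AF$ and $BF$ have the same form. The proof of Lemma 2 applies to these flows, so both Lie derivatives vanish. By (J) the identity holds for all $F$. $\Box$

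## IV. Differential Recursion Operators

Let $\mathcal S_n$ be the space of solutions of (4) with $\delta^nw=0$. The proof of Proposition 1, with $A=T^n$, shows that it has dimension $nN$. The values of $w,\dots,\delta^{n-1}w$ at a point are coordinates on it.

The field $\theta$ preserves $\mathcal S_n$. Let $\chi_n$ be its minimal polynomial there. On $\mathcal S_1$ it acts as $V$, so

$$\chi(\mu)=\det(\mu-V)$$

does not depend on $u$. The map $\delta^s:\mathcal S_{s+1}/\mathcal S_s\to\mathcal S_1$ is bijective, and $\delta^s\theta=(\theta+s)\delta^s$. Hence the characteristic polynomial of $\theta$ on $\mathcal S_n$ is

$$\chi(\mu)\chi(\mu-1)\cdots\chi(\mu-n+1).\tag{13}$$

**Theorem 2.** *The differential recursion operators of an irreducible conformal system form the algebra*

$$\bigoplus_{n\ge0}\mathbb C[E]\,T^n\ \oplus\ \bigoplus_{n\ge1}\mathbb C[E]\,\chi_n(E)\,T^{-n}.$$

*In particular, $\mathcal C=\chi(E)T^{-1}$ is a differential recursion operator of order $N-1$ which is not a polynomial in $T$ and $E$.*

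**Proof.** Let $\mathcal P$ be differential. By Lemmas 5–7, for some $s\ge0$ the operator $\beta=\partial_\lambda^s\hat P$ is differential, has rational coefficients, and preserves $Y_u$ for generic $u$.

Suppose that its coefficients have a pole at $\lambda_0\in\mathbb C$, of maximal order $r\ge1$. Choose a generic $u$ with all $u^j\ne\lambda_0$, and continue $Y_u$ to $\lambda_0$. For $y\in Y_u$ the function $(\lambda-\lambda_0)^r\beta y$ vanishes at $\lambda_0$. This is a nontrivial relation $\sum c_ly^{(l)}(\lambda_0)=0$.

Since $Y_u$ is stable under $\partial_\lambda$, every $y\in Y_u$ then solves the equation $\sum c_ly^{(l)}=0$. This is impossible, because $Y_u$ is infinite-dimensional. So $\beta$ has polynomial coefficients, and $\mathcal P$ is a finite sum

$$\mathcal P=\sum_{n\in\mathbb Z}q_n(E)T^{-n}$$

with polynomials $q_n$.

The $n$-th term is an eigenvector of $\operatorname{ad}E$ with eigenvalue $n$. Hence $\mathcal P$ is differential exactly when each term is. For $n\ge1$ divide with remainder:

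$$q_n(E)=BT^n+\sum_{l<n}C_lT^l.$$

The term is differential exactly when the remainder is zero. This happens exactly when $q_n(\theta)$ annihilates $\mathcal S_n$, that is, when $\chi_n$ divides $q_n$. $\Box$

## V. Some Integrable Systems

The following lemma verifies the hypotheses of Theorems 1 and 2 when there is a spectral curve.

Let $L:\Sigma_u\to\mathbb P^1$ be a holomorphic family of branched coverings by connected compact Riemann surfaces. Suppose that its only ramification points over $\mathbb C$ are simple points $Q_1,\dots,Q_N$, with $L(Q_j)=u^j$. We regard functions on $\Sigma_u$ locally as functions of $\lambda=L$ and $u$.

**Lemma 8.** *Let $g^1,\dots,g^N$ be meromorphic functions on this family such that $g$ solves (4) and*

$$(\delta+\partial_\lambda)g=0,\qquad(\theta+\lambda\partial_\lambda)g=\kappa g$$

*for a constant $\kappa$. Suppose that, for some integer $\nu\ge0$, each $g^j$ has a pole of order exactly $2\nu+1$ at $Q_j$ and of order at most $2\nu$ at the other $Q_l$. Then (3) is conformal and irreducible.*

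**Proof.** Expand the difference of the values of $g$ on the two sheets that meet at $Q_a$:

$$\sum_{n\ge0}\gamma_n(u)\,\frac{(u^a-\lambda)^{n-\nu-1/2}}{(n-\nu-1/2)!}.\tag{14}$$

Only the $a$-th component of $\gamma_0$ is nonzero. The $\gamma_n$ are translation invariant and homogeneous of degree $\kappa+\nu+\frac12-n$. The leading term of (4) gives $\Gamma_{aj}=-\partial_j\log\gamma_0^a$, so the system is conformal.

Replace the $n$-th fraction in (14) by $z^{-n}e^{zu^a}$. This substitution commutes with every $\partial_i$ and turns $-\partial_\lambda$ into $z$. By Lemma 1 it turns (14) into $\Psi_a$.

Suppose that $\sum q_j(z)\Psi_a^j=0$ at some $u$, with polynomials $q_j$ not all zero. Then the meromorphic function

$$G=\sum_jq_j(-\partial_\lambda)\,g^j$$

takes equal values on the two sheets at $Q_a$. The monodromy group of $L$ is transitive and generated by transpositions, so it is the full symmetric group. By continuation, $G$ takes equal values on all sheets. Its order at each $Q_j$ is therefore even.

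Now choose $j$ with $\deg q_j$ maximal. The $j$-th term of $G$ has a pole at $Q_j$ of odd order $2\nu+1+2\deg q_j$, and all other terms have smaller order there. This is a contradiction. $\Box$

### A. Rational Lax functions for general $k$

Let

$$L=p^m+\sum_{i=-m_0}^{m-1}S_i\,p^i+\sum_{a=1}^{h}\sum_{l=1}^{m_a}\frac{S_{a,l}}{(p-q_a)^l},\qquad m,m_0\ge1,\quad h\ge0.\tag{15}$$

The number $N$ of fields equals the number of finite critical points $p_j$ of $L$. We work near a generic $L$, for which the $p_j$ are simple and the values $u^j=L(p_j)$ are distinct.

**Proposition 2.** *For every integer $k$, each flow of (1), (15) with distinct characteristic velocities is conformal and irreducible in the coordinates $u^j$. Its recursion operators form the skew field generated by $T$ and*

$$\mathcal R=(E-\kappa)T^{-1},\qquad\kappa=\frac{k-1}{m}.\tag{16}$$

*One has $[T,\mathcal R]=1$, and $\mathcal R$ takes the flow $t_s$ to the flow $t_{s+m}$.*

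**Proof.** For a variation $\dot L$ of (15), the ratio $\dot L/L_p$ is bounded at infinity, vanishes at $0$, and is regular at the $q_a$. Since $\dot u^i=\dot L(p_i)$, it follows that

$$\frac{\dot L}{L_p}=\sum_i\frac{c_i\,p}{p-p_i}\,\dot u^i,\qquad c_i=\frac1{p_iL_{pp}(p_i)}.$$

Thus the $u^i$ are local coordinates. At fixed $\lambda=L(p)$ we get the Loewner-type equations (cf. [16])

$$\partial_ip=-\frac{c_i\,p}{p-p_i},\qquad\partial_ip_j=-\frac{c_i\,p_j}{p_j-p_i}\quad(j\ne i).$$

Put $g^j=p^k/(p-p_j)$. Then for $i\ne j$

$$\partial_i\log g^j=-\frac{c_i}{p-p_i}\Big(k+\frac{p_i}{p_j-p_i}\Big),\qquad \frac{g^i-g^j}{g^j}=\frac{p_i-p_j}{p-p_i}.$$

So $g$ solves (4) with

$$\Gamma_{ji}=\frac{c_i}{p_j-p_i}\Big(k+\frac{p_i}{p_j-p_i}\Big).\tag{17}$$

Evaluating (1) at $p=p_j$ gives $u^j_{t_s}=v^j_su^j_x$, where

$$v_s^j=\big(p^k\partial_pL^{s/m}\big)_{\ge0}(p_j)=-\operatorname*{res}_{p=\infty}g^j\,dL^{s/m}.$$

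Up to a constant factor, $v_s$ is a coefficient in the expansion of $g$ in powers of $\lambda^{-1/m}$. So $v_s$ solves (4), and (17) gives the coefficients $\Gamma_{ji}$ of the flow.

The transformations $L\mapsto L+c$ and $L(p)\mapsto c^mL(p/c)$ show that $g$ satisfies the hypotheses of Lemma 8, with $\nu=0$ and the stated $\kappa$. Hence Theorem 1 applies.

Integration by parts in the residue gives

$$\delta v_{s+m}=(1+s/m)v_s,\qquad\theta v_s=(\kappa+s/m)v_s.$$

Thus $Tv_{s+m}=(E+1-\kappa)v_s$. This is the last assertion, because $T\mathcal R=E+1-\kappa$. The commutation relation follows since $\mathcal RT=E-\kappa$. $\Box$

**Remark 1.** *The operator (16) is the only rational operator that takes $v_s$ to $v_{s+m}$ for all large $s$. For (2) it is therefore the operator of [1].*

Indeed, let $\mathcal R'$ be such an operator. This means that $A\mathcal R'=B$ and $Av_{s+m}=Bv_s$ for some differential operators $A,B$ with $A$ invertible. After multiplying on the left we may assume that $A=A_1T$. Then $A(\mathcal R-\mathcal R')=\sum M_lT^l$ is differential and annihilates $v_s$ for large $s$. So $\sum M_l(-\partial_\lambda)^lg$ is a Laurent polynomial in $\lambda^{1/m}$. It has no pole at $p_j$ when $u^j\neq0$, and the pole count in Lemma 8 gives $M_l=0$.

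### B. The Gürses–Zheltukhin hierarchies

For the Lax function (2) define

$$X_{-1}^j=\frac{S_{-1}^k}{p_j},\qquad X_r^j=\frac1m\Big(p^kL^{\frac{r+1-k}{m}-1}L_p\Big)_{\ge0}(p_j),\quad 0\le r\le m-1.$$

Let $X$ be the matrix with columns $X_{-1},X_0,\dots,X_{m-1}$.

**Proposition 3.** *Let $N\ge2$ and $k\in\mathbb Z$. Proposition 2 applies to every flow of (1), (2) that is not a constant multiple of $u_x$. One has*

$$\mathcal R=U+X\Lambda D^{-1}X^{-1}U_x,\qquad\Lambda=\operatorname{diag}\Big(k,\frac{1-k}m,\dots,\frac{m-k}m\Big).\tag{18}$$

*The differential recursion operators are generated by $T$, $E$ and $\mathcal C$, with defining relations*

$$[T,E]=T,\qquad[E,\mathcal C]=\mathcal C,\qquad\mathcal CT=\chi(E),\qquad T\mathcal C=\chi(E+1),\tag{19}$$

*where*

$$\chi(\mu)=\Big(\mu-k-\frac{k-1}m\Big)\prod_{r=0}^{m-1}\Big(\mu-\frac rm\Big).\tag{20}$$

**Proof.** *Distinct velocities.* Suppose that $v^i\equiv v^j$ with $i\ne j$. For any third index $l$, (4) gives $(\Gamma_{il}-\Gamma_{jl})(v^l-v^i)=0$. By (17), the first factor is a nonzero multiple of

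$$k+\frac{p_l}{p_i-p_l}+\frac{p_l}{p_j-p_l}.$$

The only constraint on the critical points is $\sum1/p_i=0$. On this irreducible hypersurface the displayed function has a pole along $p_i=p_l$, so it is not identically zero. Hence all the velocities coincide, and by (4) they are constant.

*Formulas (18) and (20).* We have

$$X_{-1}=\operatorname*{res}_{p=0}L^{k-1}g\,dL,\qquad X_r=-\frac1m\operatorname*{res}_{p=\infty}L^{\frac{r+1-k}m-1}g\,dL.$$

So these vectors solve (4), and they are homogeneous of degrees $k+\kappa$ and $r/m$. They do not involve $S_0$, and $\delta=\partial/\partial S_0$, so they lie in $\mathcal S_1$.

For $r\ge0$, $X_r^j$ is the value at $p_j$ of a monic polynomial of degree $r$. The Vandermonde determinant then shows that $X$ is invertible. This proves (20). By the proof of Proposition 1, $T^{-1}=XD^{-1}X^{-1}U_x$. Substituting in $\mathcal R=U+(V-\kappa)T^{-1}$ gives (18).

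*A Jordan block.* If $k\ge1$, put $s=k-1$. If $k\le0$, take the least $s\ge0$ with $r=m(s+1)+k-1\ge0$; then $r\le m-1$. Each $L^sg^jL_p$ is a Laurent polynomial in $p$. The vector $c$ of their residues at $0$ equals $X_{-1}$ in the first case and $mX_r$ in the second, so $c\ne0$.

For large $\lambda$, let $p_-\to0$ and $p_+\to\infty$ be roots of $L(p)=\lambda$. The vector

$$y=\int_{p_-}^{p_+}L^sg\,dL$$

solves (4) and satisfies $(\theta+\lambda\partial_\lambda)y=(s+1+\kappa)y$. It is the sum of $(1+\frac1m)\,c\log\lambda$ and a Laurent series in $\lambda^{-1/m}$. The constant term $y_0$ of that series solves (4) and is polynomial in $S_0$, so it lies in some $\mathcal S_n$. It satisfies

$$(\theta-s-1-\kappa)\,y_0=-\big(1+\tfrac1m\big)c.$$

Thus $\theta$ has a Jordan block of size two on $\bigcup_n\mathcal S_n$.

*The generators.* Exactly one pair of roots of (20) differs by an integer. Let $\mu_*$ be the larger root of this pair. By (13), the generalized eigenspaces of $\theta$ on $\bigcup_n\mathcal S_n$ have dimension two for the eigenvalues $\mu_*,\mu_*+1,\dots$, and dimension one otherwise.

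The map $\delta$ takes each two-dimensional space after the first isomorphically onto the preceding one, and intertwines the nilpotent parts of $\theta$. One of these spaces is a Jordan block, so all of them are. Hence every eigenspace of $\theta$ is one-dimensional, and $\chi_n$ equals (13).

Since $T^{-1}E=(E-1)T^{-1}$, we get $\chi_n(E)T^{-n}=\mathcal C^n$. By Theorem 2, $T$, $E$ and $\mathcal C$ generate the algebra. Relations (19) hold by the definition of $\mathcal C$. They reduce every word to a combination of the independent elements $E^iT^n$ $(n\ge0)$ and $E^i\mathcal C^n$ $(n\ge1)$, so they are defining relations. $\Box$

**Remark 2.** The algebras (19) are the noncommutative deformations of Kleinian singularities of type $A$ studied by Hodges [17]. For $N=2$, which includes the shallow water and dispersionless Toda equations, (19) is a quotient of the enveloping algebra of $sl_2$. In this case

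$$\mathcal C=U^2T+UV+VU+2(1-k)U.$$

Also $\Lambda=\operatorname{diag}(k,1-k)$, in agreement with the two nonlocal terms found in [1, Sec. V].

### C. Whitham equations

Let $L:\Sigma_u\to\mathbb P^1$ be a covering of any genus, ramified as in Lemma 8 and with fixed pole orders. Let $\mathsf B(Q,Q')$ be the fundamental bidifferential with zero $a$-periods. A differential is evaluated at $Q_j$ by dividing it by $d\sqrt{2(L-u^j)}$.

Let $\omega$ and $\Omega$ be normalized abelian differentials whose principal parts at the poles of $L$ are fixed in terms of $L$. The Rauch formulas (see [9, 18]) state that

$$\partial_i\mathsf B(Q,Q')=\mathsf B(Q,Q_i)\,\mathsf B(Q',Q_i),\qquad\partial_i\Omega(Q)=\Omega(Q_i)\,\mathsf B(Q,Q_i),$$

and likewise for $\omega$. The Whitham equations are

$$u^j_t=\frac{\Omega(Q_j)}{\omega(Q_j)}\,u^j_x.\tag{21}$$

We assume that the $\omega(Q_j)$ are nonzero, translation invariant, and homogeneous of a common degree. The multiphase averaged KdV equations [19] are an example: $\Sigma_u$ is hyperelliptic and $\omega$ has principal part $d\sqrt L$.

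**Proposition 4.** *If the velocities in (21) are distinct, Theorems 1 and 2 give all its recursion operators.*

**Proof.** By the Rauch formulas, both the velocities and the functions

$$g^j(Q)=\frac{\mathsf B(Q,Q_j)}{\omega(Q_j)\,dL(Q)}$$

solve (4) with $\Gamma_{ji}=\mathsf B(Q_i,Q_j)\,\omega(Q_i)/\omega(Q_j)$. The function $g^j$ has a triple pole at $Q_j$ and at most a simple pole at each other $Q_l$. Affine changes of $L$ do not affect $\Sigma_u$ or $\mathsf B$, so $g$ is translation invariant and homogeneous. Lemma 8 applies with $\nu=1$. $\Box$

### D. Polytropic gas dynamics

**Proposition 5.** *Let $\gamma\neq1$, and suppose that $\epsilon=(3-\gamma)/(2\gamma-2)$ is not an integer. Then Theorems 1 and 2 give all recursion operators of*

$$u_t+uu_x+\rho^{\gamma-2}\rho_x=0,\qquad\rho_t+(u\rho)_x=0.$$

**Proof.** In the Riemann invariants $u^{1,2}=u\pm2\rho^{(\gamma-1)/2}/(\gamma-1)$ one has $\Gamma_{ij}=\epsilon/(u^j-u^i)$. So the system is conformal, and (6) becomes

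$$z\partial_z\Psi_a=\begin{pmatrix}zu^1&\epsilon\\ \epsilon&zu^2\end{pmatrix}\Psi_a.$$

Write $\Psi_1=e^{zu^1}(\xi^1,\xi^2)$ and suppose that $\xi^2/\xi^1$ is rational in $z$. Then $\partial_z\log\xi^1=\epsilon\,\xi^2/(z\xi^1)$ is rational and $O(z^{-2})$. So $\Psi_1$ converges near infinity and gives a single-valued solution on $\mathbb C^*$. This is impossible, since the monodromy at $z=0$ has eigenvalues $e^{\pm2\pi i\epsilon}\ne1$. The same argument applies to $\Psi_2$. $\Box$

**Remark 3.** Irreducibility cannot be dropped from Theorem 1. For $\gamma=3$ the system decouples, and every matrix $\operatorname{diag}(f_1(u^1),f_2(u^2))$ is a recursion operator.

## VI. Conclusion

For an irreducible conformal system with any number of components, translation and scaling of the Riemann invariants account for all rational recursion operators. The skew field they generate is the same for all these systems, while the differential operators inside it depend on the spectrum of $V$. For the hierarchies of [1] both algebras are now known explicitly for all $N$ and $k$.

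Our theorems do not cover reducible systems, the reductions $S_{-1}=0$ of [1], or the logarithmic Lax functions of [4].
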